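\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\dVol}{\operatorname{dVol}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Positive Currents With and Without Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the supports of closed positive currents in nef divisor classes of square zero on projective $K3$ surfaces. We show that if such a current vanishes on an open set, then its class is badly approximable by classes of elliptic fibrations. In particular the canonical currents at Liouvillian boundary points have full support, which answers a question of Filip and Tosatti. When the automorphisms act as a non-uniform lattice, we also determine exactly when the classes whose currents have gaps form a set of full Hausdorff dimension. This fails on a very general $(2,2,2)$ surface, and holds on an explicit family of them.
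\end{abstract}

\maketitle

\section{Introduction}
An automorphism of positive entropy of a $K3$ surface has two nef eigenclasses of square zero, and by a theorem of Cantat \cite{Ca1} each of them contains exactly one closed positive current. These currents vanish wherever the iterates are equicontinuous, so their supports carry dynamical information. The supports can be proper subsets, as shown by McMullen \cite{McM} on non-projective surfaces and recently by Cao \cite{Cao} on projective ones.

Eigenclasses are only countably many of the classes that one can consider. Let $X$ be a projective $K3$ surface and fix an ample class $o\in\NS(X)_\RR$ with $o^2=1$. We will use the following terms.
\begin{itemize}
\item[(1)] A {\em boundary class} is a nef class $\xi\in\NS(X)_\RR$ with $\xi^2=0$ and $\xi\cdot o=1$. It is {\em irrational} if it is not proportional to a rational class.
\item[(2)] A boundary class {\em has a gap} if it contains a closed positive current whose support is not all of $X$.
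\item[(3)] An {\em elliptic class} is a primitive nef class $E\in\NS(X)$ with $E^2=0$, i.e. the class of a fiber of a genus one fibration.
\item[(4)] An irrational boundary class is {\em Diophantine} if the numbers $(\xi\cdot E)(o\cdot E)$, with $E$ elliptic, are bounded away from zero. Otherwise it is {\em Liouvillian}.
\end{itemize}
Geometrically, $\xi$ is Liouvillian when the hyperbolic geodesic from $o$ to $\xi$ makes arbitrarily deep excursions into the cusps.

When $X$ has Picard rank at least $3$ and no $(-2)$-curves, Filip and Tosatti \cite{FT2} constructed a continuous family of {\em canonical currents} in the boundary classes. In an irrational class the canonical current is the only closed positive one (see also \cite{SSV}). In \cite{FT3} they found surfaces of degree $(2,2,2)$ in $(\PP^1)^3$ on which uncountably many irrational classes have gaps, using iterated commutators in the manner of Ghys \cite{Gh} and Rebelo--Roeder \cite{RR}. They expected these classes to be Diophantine, and asked about the others:

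\begin{question}[{\cite[\S2.3]{FT3}}]\label{q}
Do the canonical currents at Liouvillian boundary points have full support?
\end{question}

The answer is affirmative, on every projective $K3$ surface and with a uniform bound:

\begin{theorem}\label{liouville}
Let $X$ be a projective $K3$ surface with a fixed K\"ahler metric. For every $r>0$ there is $c>0$ with the following property. If a boundary class $\xi$ contains a closed positive current which vanishes on a ball of radius $r$, then
\[(\xi\cdot E)(o\cdot E)\geq c\]
for all elliptic classes $E$ not proportional to $\xi$. In particular, every closed positive current in a Liouvillian class has support equal to $X$.
\end{theorem}

It is then natural to ask how many Diophantine classes have gaps. We call $\Gamma\subset\Aut(X)$ a {\em lattice group} if it preserves a sublattice $N\subset \NS(X)$ of rank $\delta+2\geq 3$, with $o\in N_\RR$, and acts with finite covolume on the hyperbolic space
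\[\HH=\{\alpha\in N_\RR\ :\ \alpha^2=1,\ \alpha\cdot o>0\}.\]
In the setting of \cite{FT2} one can take $\Gamma=\Aut(X)$ and $N=\NS(X)$, by \cite{St}. The $\delta$-dimensional sphere $\partial\HH$ consists of boundary classes, and we let $\cG\subset\partial\HH$ be the set of irrational ones which have a gap. By Theorem \ref{liouville} the geodesic rays ending in $\cG$ are bounded in $\Gamma\backslash\HH$. So if this quotient is not compact, then $\cG$ has measure zero. Its Hausdorff dimension turns out to be governed by the finite orbits of $\Gamma$ on $X$:

\begin{theorem}\label{dimension}
Let $\Gamma$ be a lattice group with $\Gamma\backslash\HH$ not compact. Then $\dim_H\cG=\delta$ if and only if there is a point $p\in X$ with finite orbit whose stabilizer preserves a probability measure on $\PP(T_pX)$.
\end{theorem}

Both alternatives occur for the surfaces studied in \cite{FT3}. By a {\em Wehler surface} we mean a smooth $(2,2,2)$ surface in $(\PP^1)^3$ whose three projections to $(\PP^1)^2$ are finite. The three covering involutions generate a lattice group with $\delta=1$. Here $N$ is spanned by the fiber classes $h_1,h_2,h_3$ of the projections to $\PP^1$, and the class of {\em slope} $x\in\RR$ is the point of $\partial\HH$ proportional to $x(x+1)h_1+(x+1)h_2-xh_3$.

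\begin{theorem}\label{wehler}
For Wehler surfaces the following hold.
\begin{itemize}
\item[(a)] If $x$ has unbounded partial quotients, then the current in the class of slope $x$ has full support.
\item[(b)] On a very general Wehler surface, $\dim_H\cG<1$.
\item[(c)] There is a Wehler surface $X_0$ with $\dim_H\cG=1$. For every $\ve>0$, all surfaces close enough to $X_0$ have $\dim_H\cG>1-\ve$.
\end{itemize}
\end{theorem}

For instance, (a) applies to the slope $e=2.718\dots$ on every Wehler surface. Badly approximable numbers have dimension $1$, so (b) shows that the converse of Theorem \ref{liouville} is false. The open sets in (c) contain surfaces of Picard rank $3$, where the construction of \cite{FT3} gives uncountably many classes but no bound on the dimension. We note that eigenclasses of automorphisms are Diophantine, and our results do not decide which of them have gaps.

The proof of Theorem \ref{liouville} shows that a gap forces an $L^2$ bound, on a fixed ball, for the derivatives of all automorphisms along the geodesic. The automorphisms at the two ends of a deep excursion differ by a large translation along the fibers of a fibration, and such a translation has large derivative almost everywhere. The same $L^2$ bound, together with a theorem of Coulon--Dougall--Schapira--Tapie \cite{CDST}, gives the upper bound in Theorem \ref{dimension}. For the lower bound we produce automorphisms close to the identity by the pigeonhole principle instead of commutators. This was done in Lie groups by Bourgain--Yehudayoff \cite{BY} and Boutonnet--Ioana--Salehi Golsefidy \cite{BISG}. We iterate it infinitely often among holomorphic germs, with a summable loss of entropy.

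\section{Currents without gaps}\label{without}
This section is devoted to Theorem \ref{liouville}. Let $\omega$ be the Ricci-flat K\"ahler metric in the class $o$; any other metric would only change the constants. The probability measure $\dVol=\omega^2$ is preserved by every automorphism $\gamma$. Hence the two singular values of $D_x\gamma$ are inverse to each other, and
\begin{equation}\label{sing}
\|D_{\gamma x}\gamma^{-1}\|=\|D_x\gamma\|,\qquad \gamma^*\omega\wedge\omega\geq\tfrac12\|D\gamma\|^2\dVol.
\end{equation}
Automorphisms act on classes by pushforward. The hyperbolic distance between positive classes of square $1$ is given by $\cosh d(\alpha,\beta)=\alpha\cdot\beta$, and we put $|\gamma|=d(o,\gamma o)$. The geodesic ray from $o$ to a boundary class $\xi$ is
\[\alpha_t=(\sinh t)\,\xi+e^{-t}o,\qquad t\geq0,\]
and it consists of ample classes.

\medskip
\noindent\textbf{Gaps and derivatives.}
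If $S,S'$ are cohomologous closed positive $(1,1)$ currents, then
\begin{equation}\label{L1}
S'=S+dd^cu\quad\text{with}\quad\int_X|u|\dVol\leq C_0\,([S]\cdot o),
\end{equation}
where $C_0$ depends only on $(X,\omega)$. Indeed, $\Delta u$ is a signed measure with total variation at most a constant times $[S]\cdot o$, and the Green function is integrable. Such an estimate can be moved by automorphisms, because they preserve $\dVol$. This is the mechanism of the uniqueness proofs in \cite{Ca1}, \cite[\S3]{FT1} and \cite{SSV}. We use it to prove a local bound.

\begin{lemma}\label{mass}
For all small $r>0$ and all $R>0$ there is $C$ with the following property. Suppose that a closed positive current $T$ in a boundary class $\xi$ vanishes on a ball $B$ of radius $r$, and let $B'$ be the concentric ball of radius $r/2$. If $\gamma\in\Aut(X)$ and $d(\gamma o,\alpha_t)\leq R$ for some $t\geq0$, then
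\[\int_{B'}\|D\gamma^{-1}\|^2\dVol\leq C.\]
\end{lemma}

\begin{proof}
The current $S=(\sinh t)T+e^{-t}\omega$ is closed, positive and in the class $\alpha_t$. The class $\alpha_t-e^{-R}\gamma o$ has square at least $1-2e^{-R}\cosh R+e^{-2R}=0$, and meets $\alpha_t$ positively. By Riemann--Roch it is pseudoeffective, so it contains a closed positive current $Q$.

The currents $\gamma^*S$ and $e^{-R}\omega+\gamma^*Q$ are cohomologous, of mass $\alpha_t\cdot\gamma o\leq\cosh R$. Applying \eqref{L1} to them and pushing forward by $\gamma$, we get
\[e^{-R}\gamma_*\omega+Q=S+dd^cu,\qquad\int_X|u|\dVol\leq C_0\cosh R.\]
Let $0\leq\chi\leq1$ be a cutoff function supported in $B$ and equal to $1$ on $B'$, with $C^2$ norm bounded in terms of $r$. Since $Q\geq0$ and $\chi T=0$,
\[e^{-R}\int_X\chi\,\gamma_*\omega\wedge\omega\leq e^{-t}+\int_Xu\,dd^c\chi\wedge\omega.\]
The right side is bounded in terms of $r$ and $R$, and \eqref{sing} concludes the proof.
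\end{proof}

\noindent\textbf{Translations along the fibers.}
Let $E$ be an elliptic class, with fibration $f\colon X\to\PP^1$ and set of regular values $Y\subset\PP^1$. Let $G_E$ be the group of automorphisms which act by a translation on each smooth fiber. It has finite index in the stabilizer of $E$, since there are at least three singular fibers. It is a finitely generated abelian group, being a subgroup of the Mordell--Weil group of the Jacobian fibration.

Over a small disc $U\subset Y$ with coordinate $b$ we write
\[f^{-1}(U)=(U\times\CC)/(\ZZ+\tau(b)\ZZ).\]
An element $g\in G_E$ acts by $(b,z)\mapsto(b,z+s(b))$ with $s$ holomorphic. Write $s=p+q\tau$ with $p,q$ real, and set
\[c_g=s'-q\tau',\qquad\text{so that}\qquad c_g\,db=dp+\tau\,dq.\]
The function $c_g$ does not depend on the choice of the lift $s$, and is additive in $g$. So $c_v$ is defined for all $v\in G_E\otimes\RR$, and these local functions form a real-analytic section of a line bundle on $Y$. At a given $b$ we may choose the lifts so that $z$ and $s(b)$ lie in the fundamental parallelogram. In the frame $\partial_b,\partial_z$ we then have
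\begin{equation}\label{shear}
D_{(b,z)}g=\begin{pmatrix}1&0\\ c_g(b)+O(1)&1\end{pmatrix},
\end{equation}
where $O(1)$ is bounded independently of $g$, and the frames at source and target stay in a compact set.

The next lemma is a form of the twisting property of parabolic automorphisms \cite{Ca2,CD2}. We include a proof, since we need it for real $v$.

\begin{lemma}\label{twist}
If $0\neq v\in G_E\otimes\RR$, then the zeros of $c_v$ in $Y$ are isolated. Consequently, if $g_k\in G_E$ and $|g_k|\to\infty$, then along a subsequence $\|Dg_k\|\to\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Let $V$ be the local system of period lattices on $Y$. The exponential sequence of the Jacobian fibration gives a homomorphism $\partial\colon G_E\to H^1(Y,V)$. Up to sign, the $V_\RR$-valued closed form $(dp,dq)$ represents $\partial g$ in real cohomology.

We claim that $\ker\partial$ is finite. If $\partial g=0$, then the translation has a logarithm over $Y$, so $g$ is isotopic to the identity on $f^{-1}(Y)$. Hence $D=go-o$ is a real combination of components of singular fibers. Replace $g$ by a power which preserves all these components. Then $D$ is orthogonal to each of them, so $D^2=D\cdot E=0$, and $D\in\RR E$ by the Hodge index theorem. Now $(o+D)^2=o^2$ gives $D=0$. An automorphism which fixes an ample class has finite order, and the claim follows.

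Thus $\partial\otimes\RR$ is injective. Since $dp$ and $dq$ are real forms, they vanish wherever $c_v$ does, and therefore $c_v\not\equiv0$. From $q=(s-\bar s)/(\tau-\bar\tau)$ one computes
\[\frac{\partial c_v}{\partial\bar b}=\frac{\tau'}{\tau-\bar\tau}\,\overline{c_v}.\]
So at a zero $b_0$ the lowest order homogeneous term of $c_v$ is holomorphic. It is then a nonzero multiple of a power of $b-b_0$, and the zero is isolated.

Finally, fix a norm on $G_E\otimes\RR$ and pass to a subsequence with $g_k/\|g_k\|\to v$. Then $|c_{g_k}(b)|\to\infty$ whenever $c_v(b)\neq0$, and \eqref{shear} applies.
\end{proof}

\noindent\textbf{Entering a cusp.}
By Sterk's theorem \cite{St}, there is a rational polyhedral cone $\Pi$ of nef classes whose translates under $\Aut(X)$ cover the ample cone. We need the following consequence.

\begin{lemma}\label{cone}
For each $\kappa>0$ there are $R>0$ and a finite set $\mathcal E$ of elliptic classes with the following property. If $\alpha$ is ample, $\alpha^2=1$, and $\alpha\cdot E=\kappa$ for an elliptic class $E$, then there is $\gamma\in\Aut(X)$ with $d(\gamma o,\alpha)\leq R$ and $\gamma^{-1}E\in\mathcal E$.
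\end{lemma}

\begin{proof}
Write $\alpha=\gamma\beta$ with $\beta\in\Pi$, and let $E'=\gamma^{-1}E$. Let $F$ be an elliptic class which spans an edge of $\Pi$. Either $F=E'$, or else $1\leq E'\cdot F\leq2(\beta\cdot E')(\beta\cdot F)$. In both cases $\beta\cdot F\geq\min(\kappa,1/2\kappa)$.

These inequalities confine $\beta$ to a bounded set. Indeed, suppose that a sequence $\beta_k\in\Pi$ with $\beta_k^2=1$ is unbounded. After passing to a subsequence its rays converge to an isotropic ray of $\Pi$, which must be an edge $\RR_+F$. Write $\beta_k=t_kF+\beta_k'$ with $\beta_k'$ in the cone on the other edges. Then $t_k\to\infty$ and $1=\beta_k^2\geq2t_k\,\beta_k\cdot F$, so $\beta_k\cdot F\to0$.

Hence $d(o,\beta)\leq R$ for a uniform $R$. Then $o\cdot E'\leq e^R\kappa$, which leaves finitely many possibilities for $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
We may assume that $r$ is small. Suppose that the statement fails. Then there are boundary classes $\xi_k$, containing currents which vanish on balls $B_k$ of radius $r$, and elliptic classes $E_k$, such that $a_k=\xi_k\cdot E_k>0$ and $b_k=o\cdot E_k$ satisfy $a_kb_k\to0$. Fix $\kappa>0$ smaller than $o\cdot E$ for all elliptic $E$. Then $b_k>\kappa$ and $a_k\to0$. Along the ray $\alpha_t$ which ends at $\xi_k$ we have
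\[\alpha_t\cdot E_k=\frac{a_k}{2}e^t+\Big(b_k-\frac{a_k}2\Big)e^{-t}.\]
For large $k$ this function takes the value $\kappa$ at two times $0<t_k<t_k'$, and
\[\cosh\frac{t_k'-t_k}{2}=\frac{\kappa}{\sqrt{a_k(2b_k-a_k)}}\longrightarrow\infty.\]
Let $\gamma_k,\gamma_k'$ be given by Lemma \ref{cone} at these two points, and put $h_k=(\gamma_k')^{-1}\gamma_k$. Then $|h_k|\geq t_k'-t_k-2R\to\infty$. After passing to a subsequence, the classes $E'=\gamma_k^{-1}E_k$ and $h_kE'=(\gamma_k')^{-1}E_k$ do not depend on $k$. After passing to a further one, $h_k=hg_k$ with $h$ fixed and $g_k\in G_{E'}$.

By \eqref{sing} and the chain rule, at the point $y=\gamma_k^{-1}x$ we have
\[\|D_yh_k\|\leq\|D_x(\gamma_k')^{-1}\|\,\|D_x\gamma_k^{-1}\|.\]
Lemma \ref{mass}, the Cauchy--Schwarz inequality and the invariance of $\dVol$ now give
\[\int_{\gamma_k^{-1}(B_k')}\|Dg_k\|\dVol\leq C.\]
The volumes of the sets $\gamma_k^{-1}(B_k')$ are bounded below. On the other hand, by Lemma \ref{twist} a subsequence of $\|Dg_k\|$ tends to infinity in measure. This is a contradiction.
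\end{proof}

\section{Currents with gaps}\label{with}
We turn to Theorems \ref{dimension} and \ref{wehler}. From now on $\Gamma$ is a lattice group. Its action on $\HH$ has finite kernel, because $o$ is ample. We use two standard facts about lattices. First, the number of elements with $|\gamma|\leq R$ is comparable to $e^{\delta R}$, and the same holds in subgroups of finite index. Second, every point of $\partial\HH$ is either parabolic, and hence rational, or conical. Conical means that infinitely many points $\gamma o$ lie within a bounded distance of the ray.

We measure distances on $\partial\HH$ by the angle at $o$. Two points at distances $a,b$ from $o$, seen at an angle $\phi$, are at a distance $d$ from each other given by
\begin{equation}\label{cos}
\cosh d=\cosh(a-b)+2\sinh a\,\sinh b\,\sin^2(\phi/2).
\end{equation}

\begin{remark}
At a conical point $\xi$ we have $\inf_\gamma\xi\cdot\gamma o=0$. Applying \eqref{L1} to the pullbacks by $\gamma$ of two closed positive currents in $\xi$ shows that they are equal. So each irrational class in $\partial\HH$ contains exactly one such current, even if $X$ has $(-2)$-curves.
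\end{remark}

\noindent\textbf{The upper bound.}
We quote the following case of the theorem on twisted Poincar\'e series in \cite{CDST}. It is proved there for all strongly positively recurrent actions, which include lattices acting on $\HH$. Let $\Gamma$ act on a $\sigma$-finite measure space $Z$, preserving the measure, and suppose that the representation $\pi$ on $L^2(Z)$ does not have almost invariant vectors. Then there is $s<\delta$ such that
\begin{equation}\label{series}
\sum_{\gamma\in\Gamma}e^{-s|\gamma|}\langle\pi(\gamma)\varphi,\varphi\rangle<\infty\qquad\text{for all }0\leq\varphi\in L^2(Z).
\end{equation}

\begin{proposition}\label{upper}
If $\Gamma$ preserves no probability measure on $\PP(TX)$, then $\dim_H\cG<\delta$.
\end{proposition}

\begin{proof}
Let $Z=TX$, with the product of $\dVol$ and the Lebesgue measure on the fibers. This measure is invariant, since $|\det D\gamma|=1$. If $\varphi_k$ were almost invariant unit vectors, then the probability densities $|\varphi_k|^2$ would be almost invariant in $L^1$. Any weak limit of their images on $\PP(TX)$ would be an invariant probability measure. Hence \eqref{series} holds for some $0<s<\delta$.

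Take for $\varphi$ the indicator function of the unit ball bundle. Then
\[\langle\pi(\gamma)\varphi,\varphi\rangle\geq c\int_X\|D\gamma^{-1}\|^{-4}\dVol.\]
For $j\geq 1$ let $S_j$ be the set of $\gamma$ with $\langle\pi(\gamma)\varphi,\varphi\rangle\geq1/j$, so that $\sum_{S_j}e^{-s|\gamma|}<\infty$.

Let $\xi\in\cG$. Infinitely many $\gamma o$ lie within a bounded distance of the ray to $\xi$. By Lemma \ref{mass} and Jensen's inequality, these $\gamma$ all belong to $S_j$ when $j$ is large. Increasing $j$, the angle between $\gamma o$ and $\xi$ is at most $je^{-|\gamma|}$. For each $j$, the points which lie in infinitely many of the balls of radius $je^{-|\gamma|}$ around the directions of $\gamma o$, $\gamma\in S_j$, have zero $s$-dimensional Hausdorff measure. Therefore $\dim_H\cG\leq s$.
\end{proof}

The use of two fibrations in the next proof follows Cantat and Dujardin \cite{CD2,CD3}.

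\begin{proposition}\label{finite}
Suppose that $\Gamma\backslash\HH$ is not compact and that $\Gamma$ preserves a probability measure $\hat m$ on $\PP(TX)$. Then there is a point $p$ with finite orbit whose stabilizer preserves a probability measure on $\PP(T_pX)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ has a parabolic element, so it contains some $g\in G_E$ of infinite order, for an elliptic class $E$. By \eqref{shear}, over a point where $c_g\neq0$ the iterates of any tangent direction tend to the directions of the fibers. By Poincar\'e recurrence and Lemma \ref{twist}, $\hat m$-almost every direction is therefore tangent to a fiber, or based on one of countably many fibers.

The same holds for the fibration of a class $\gamma E\neq E$, with $\gamma\in\Gamma$. The two fibrations are transverse outside a curve. Hence the image $m$ of $\hat m$ on $X$ is carried by countably many curves.

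If $m$ had no atoms, then the irreducible curves of largest mass would form a finite invariant set. The orthogonal projection to $N_\RR$ of their sum would be an invariant vector, and it would be nonzero because it meets $o$ positively. A lattice has no such vector. So $m$ has an atom $p$. Its orbit is finite, and the restriction of $\hat m$ to $\PP(T_pX)$ is invariant under its stabilizer.
\end{proof}

\noindent\textbf{The lower bound.}
For a finitely supported measure $\mu$ on $\Gamma$, let $\|\mu\|$ be the norm of convolution by $\mu$ on $\ell^2(\Gamma)$, and let $\check\mu$ be the image of $\mu$ under inversion. This norm is submultiplicative and monotone on positive measures, and $\|\check\mu\|=\|\mu\|$. By Cauchy--Schwarz,
\begin{equation}\label{norm}
\mu(A)\leq\|\mu\|\,(\#A)^{1/2}\qquad\text{for all finite }A\subset\Gamma.
\end{equation}
We give $\CC^2$ the maximum norm and let $\Delta_r$ be the closed polydisc of radius $r$. Suppose that a holomorphic chart of $X$ containing $\Delta_2$ has been chosen. We then write $[\gamma]_r=\sup_{\Delta_r}|\gamma(z)-z|$, with the value $\infty$ if $\gamma(\Delta_r)$ leaves the chart.

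\begin{proposition}\label{lower}
For every $0<\beta<1/10$ there is $\ell_*\geq 1$, depending only on $\beta$, with the following property. Let $\ell_0\geq\ell_*$, and let $\mu_0$ be a symmetric probability measure on $\Gamma$ such that
\begin{itemize}
\item[(i)] $|\gamma|\leq\ell_0$ and $[\gamma]_1<2^{-7}$ for all $\gamma$ in its support,
\item[(ii)] $\|\mu_0\|\leq e^{-(1-\beta/4)\delta\ell_0/2}$.
\end{itemize}
Then $\dim_H\cG\geq(1-3\beta)\delta$.
\end{proposition}

\begin{proof}
{\em Step 1: measures closer and closer to the identity.} Put $s=(1-\beta/2)\delta$ and
\[r_k=\tfrac12+2^{-k-1},\quad\ve_k=2^{-7}8^{-k},\quad m_k=2^{k+2},\quad\ell_{k+1}=2m_k\ell_k.\]
We construct symmetric probability measures $\mu_k$ such that
\begin{equation}\label{induction}
|\gamma|\leq\ell_k\ \text{ and }\ [\gamma]_{r_k}\leq\ve_k\ \text{ on the support of }\mu_k,\qquad\|\mu_k\|\leq e^{-s\ell_k/2}.
\end{equation}
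Suppose that $\mu_k$ has the required support, and let $\eta=m_k\ve_k$. Note that
\[r_k-r_{k+1}\geq4\eta+2^{-k-3}.\]
Every $w$ in the support of $\mu_k^{*m_k}$ satisfies $[w^{\pm1}]_{r_k-\eta}\leq\eta$. By the Cauchy estimates, $w^{-1}$ is $2$-Lipschitz on $\Delta_{r_k-3\eta}$.

We divide these elements $w$ into $K_k$ classes, so that two elements of the same class differ by at most $\ve_{k+1}/2$ on $\Delta_{r_{k+1}}$. This can be done with
\[\log K_k\leq C\,4^k(k+1)^3,\]
where $C$ denotes absolute constants in this step. To see this, normalize the Taylor coefficients of $w-\mathrm{id}$ with respect to $\Delta_{r_k-\eta}$, so that they are bounded by $1$. The ratio of the two radii is at most $1-2^{-k-3}$. Hence on $\Delta_{r_{k+1}}$ the terms of degree greater than $D=C2^k(k+1)$ contribute less than $\ve_{k+1}/8$. It is then enough to specify the remaining $O(D^2)$ coefficients up to an error $\ve_{k+1}/CD^2$.

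Some class has $\mu_k^{*m_k}$-measure at least $1/K_k$. Let $\nu$ be the normalized restriction of $\mu_k^{*m_k}$ to it, and put $\mu_{k+1}=\check\nu*\nu$. This measure is symmetric. Its support consists of elements $w^{-1}w'$, which have $|w^{-1}w'|\leq\ell_{k+1}$. For $z\in\Delta_{r_{k+1}}$ both $w(z)$ and $w'(z)$ lie in $\Delta_{r_k-3\eta}$, so
\[|w^{-1}w'(z)-z|\leq2|w'(z)-w(z)|\leq\ve_{k+1}.\]
Moreover $\|\mu_{k+1}\|\leq K_k^2\|\mu_k\|^{2m_k}$, that is,
\[\frac{\log\|\mu_{k+1}\|}{\ell_{k+1}}\leq\frac{\log\|\mu_k\|}{\ell_k}+\frac{2\log K_k}{\ell_{k+1}}.\]
Since $\ell_{k}\geq8^{k}\ell_0$, the sum over $k$ of the last terms is at most $C/\ell_0$. If $\ell_*$ is large this is at most $\beta\delta/8$, and \eqref{induction} follows from (ii).

\smallskip
{\em Step 2: a random class with a gap.} Let $a_1,a_2,\dots$ be independent random elements of $\Gamma$. The first has law $\mu_0$, the next $4$ have law $\mu_1$, and so on, with $4^k$ of law $\mu_k$. Put $\gamma_j=a_1\cdots a_j$, and let $L_j$ be the sum of the lengths $\ell_k$ attached to $a_1,\dots,a_j$. Then $|\gamma_j|\leq L_j$ and $L_{j+1}\geq L_j+1$. Also $L_{j+1}/L_j\to1$, because $\ell_{k+1}/4^k\ell_k\to0$.

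The law of $\gamma_j$ has norm at most $e^{-sL_j/2}$, so \eqref{norm} gives
\[\operatorname{Prob}\big(|\gamma_j|\leq(1-\beta)L_j\big)\leq Ce^{-\beta\delta L_j/4}.\]
By the Borel--Cantelli lemma, almost surely $|\gamma_j|\geq(1-\beta)L_j$ for large $j$. For large $j$ we also have $d(\gamma_jo,\gamma_{j+1}o)\leq\beta L_j$. By \eqref{cos}, the angle between $\gamma_jo$ and $\gamma_{j+1}o$ is then $O(e^{-(1-3\beta/2)L_j})$. Thus almost surely $\gamma_jo$ converges to some $\xi\in\partial\HH$, and for all large $j$,
\begin{equation}\label{good}
(1-\beta)L_j\leq|\gamma_j|\leq L_j,\qquad\angle(\gamma_jo,\xi)\leq\rho_j:=e^{-(1-2\beta)L_j}.
\end{equation}

Since $\sum_k4^k\ve_k=2^{-6}$, every $\gamma_j^{-1}=a_j^{-1}\cdots a_1^{-1}$ maps $\Delta_{1/4}$ into $\Delta_{1/2}$. So the forms $(\gamma_j^{-1})^*\omega$ are uniformly bounded on $\Delta_{1/8}$. The closed positive forms $(\gamma_j^{-1})^*\omega/\cosh|\gamma_j|$ have mass $1$, and their classes converge to $\xi$. Any weak limit of them is a current in $\xi$ which vanishes in the interior of $\Delta_{1/8}$. Hence $\xi$ has a gap.

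\smallskip
{\em Step 3: dimension.} Choose $j_0$ so that the event ``\eqref{good} holds for all $j\geq j_0$'' has positive probability, and let $m$ be the law of $\xi$ restricted to this event. Take two independent samples $(\gamma_j,\xi)$ and $(\gamma_j',\xi')$ in the event. If $j\geq j_0$ and $\angle(\xi,\xi')\leq\rho_j$, then $\angle(\gamma_jo,\gamma_j'o)\leq3\rho_j$, and \eqref{cos} gives
\[|\gamma_j^{-1}\gamma_j'|\leq4\beta L_j+C.\]
The unconditioned law of $\gamma_j^{-1}\gamma_j'$ has norm at most $e^{-sL_j}$. By \eqref{norm},
\[(m\otimes m)\{\angle(\xi,\xi')\leq\rho_j\}\leq Ce^{-sL_j+2\beta\delta L_j}\leq C\rho_j^{(1-3\beta)\delta}.\]
The $\rho_j$ decrease at least geometrically, and $\log\rho_{j+1}/\log\rho_j\to1$. Therefore $m$ has finite $t$-energy for every $t<(1-3\beta)\delta$. In particular it does not charge the countably many rational classes, so it is carried by $\cG$. Frostman's lemma completes the proof.
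\end{proof}

It remains to find the initial measure.

\begin{lemma}\label{start}
Suppose that $p$ has finite orbit and that its stabilizer $\Gamma_0$ preserves a probability measure on $\PP(T_pX)$. Then for every $0<\beta<1/10$ there are a chart centered at $p$, a number $\ell_0\geq\ell_*$ and a measure $\mu_0$ as in Proposition \ref{lower}.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $\{\gamma\in\Gamma_0:|\gamma|\leq\ell\}$. The operator on $L^2(\HH)$ which integrates over balls of radius $\ell+2$ has norm $O(\ell e^{\delta\ell/2})$. This is Schur's test, applied with the function $\alpha\mapsto(\alpha\cdot\xi)^{-\delta/2}$ for any $\xi\in\partial\HH$. Spreading functions on $\Gamma$ over the unit balls around the orbit points, we deduce that $\|\mu\|=O(\ell e^{-\delta\ell/2})$. So we can fix $\ell$ with
\[\|\mu\|\leq e^{-(1-\beta/8)\delta\ell/2}.\]

Choose a chart centered at $p$, and let $W$ be the set of $\gamma\in\Gamma_0$ for which $D_p\gamma$ and its inverse are within $2^{-8}$ of the identity in operator norm. We claim that $\mu^{*2n}(W)\geq e^{-o(n)}$ as $n\to\infty$.

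The group $H=D_p\Gamma_0$ consists of matrices with $|\det|=1$ and preserves a probability measure on $\PP^1$. By Furstenberg's lemma, it is either relatively compact or preserves a set of one or two lines. In the first case, divide $H$ into $K$ sets of small diameter. One of them has mass at least $1/K$ for the image of $\mu^{*n}$, and since $\mu$ is symmetric, $\mu^{*2n}(W)\geq K^{-2}$. In the second case $H$ is virtually solvable, hence amenable. Kesten's theorem \cite{Ke} then shows that the kernel of $D_p$ already has mass at least $e^{-o(n)}$. This proves the claim.

Let $\mu_0$ be the normalized restriction of $\mu^{*2n}$ to $W$, and let $\ell_0=2n\ell$. This measure is symmetric, and $\|\mu_0\|\leq e^{o(n)}\|\mu\|^{2n}$. So for large $n$ we have $\ell_0\geq\ell_*$ and (ii). The support of $\mu_0$ is finite and fixes $p$, so (i) holds once we rescale the chart by a large enough factor.
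\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
If there is a point $p$ as in the statement, then Lemma \ref{start} and Proposition \ref{lower} give $\dim_H\cG\geq(1-3\beta)\delta$ for all small $\beta$. If there is none, then Propositions \ref{finite} and \ref{upper} give $\dim_H\cG<\delta$.
\end{proof}

\noindent\textbf{Wehler surfaces.}
On a Wehler surface, $h_i^2=0$ and $h_i\cdot h_j=2$ for $i\neq j$. The involutions $\sigma_x,\sigma_y,\sigma_z$ generate a group $\Gamma\cong\ZZ/2*\ZZ/2*\ZZ/2$, which acts on $\HH$ as the reflection group of the ideal triangle with vertices $h_1,h_2,h_3$ (see e.g. \cite[\S2]{CD1}). We take $o$ proportional to $h_1+h_2+h_3$.

\begin{proof}[Proof of Theorem \ref{wehler}]
For coprime integers $p,q$, the class
\[E_{p,q}=p(p+q)h_1+q(p+q)h_2-pq\,h_3\]
lies in the orbit of one of the $h_i$, so it is elliptic. We have $E_{p,q}\cdot E_{p',q'}=2(pq'-p'q)^2$. If $\xi$ has slope $x$, it follows that $(\xi\cdot E_{p,q})(o\cdot E_{p,q})$ is comparable to $(qx-p)^2(p^2+q^2)$. When $x$ has unbounded partial quotients these numbers have infimum zero, and (a) follows from Theorem \ref{liouville}.

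On a very general Wehler surface $\Gamma$ has finite index in $\Aut(X)$, and $\Aut(X)$ has no finite orbit by \cite[Theorem A]{CD1}. So (b) follows from Theorem \ref{dimension}.

For (c), write $\hat x=x+x^{-1}$, and similarly $\hat y,\hat z$. Let $X_0$ be the $(2,2,2)$ surface obtained by clearing denominators in
\[\hat x\hat y+\hat y\hat z+\hat z\hat x+a_1x+\frac{a_2}x+b_1y+\frac{b_2}y+c_1z+\frac{c_2}z+d=0,\]
where the seven coefficients are general. These surfaces span a linear system whose base locus is the set of eight corners $\{0,\infty\}^3$. At each corner use the coordinates $u=x^{\pm1}$, $v=y^{\pm1}$, $w=z^{\pm1}$ which vanish there. The equation then reads
\[u+v+w+(\text{higher order terms})=0.\]
So $X_0$ is smooth at the corners, and it is smooth elsewhere by Bertini's theorem.

Next we check that $X_0$ contains no line $\PP^1\times\{(y,z)\}$. If $y,z\in\CC^*$, the coefficients of $x^2$ and $x^0$ in the equation differ by $(a_1-a_2)yz\neq0$. If exactly one of $y,z$ is $0$ or $\infty$, the coefficient of $x^2$ is nonzero. If both are, the line meets $X_0$ exactly in two corners. By symmetry all three projections are finite, and $X_0$ is a Wehler surface.

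The involution $\sigma_x$ exchanges the two corners on each of the last kind of lines, and it preserves $v$ and $w$. The tangent plane at every corner is $\{u+v+w=0\}$, and with this identification $D\sigma_x$ is the identity. The same holds for $\sigma_y$ and $\sigma_z$. Thus the corners form a finite orbit, and the stabilizer of a corner acts trivially on its tangent plane. Theorem \ref{dimension} gives $\dim_H\cG=1$ on $X_0$.

Finally, let $0<\beta<1/10$ with $3\beta<\ve$, and take the chart and the measure $\mu_0$ given by Lemma \ref{start} on $X_0$. The abstract group $\Gamma$ and its action on $\HH$ are the same for all Wehler surfaces. The chart extends to the surfaces near $X_0$, and each element of $\Gamma$ varies continuously with the surface. Hence the finitely many inequalities $[\gamma]_1<2^{-7}$ persist near $X_0$, while the other hypotheses of Proposition \ref{lower} do not involve the surface. That proposition gives $\dim_H\cG\geq1-3\beta>1-\ve$ on all nearby surfaces.
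\end{proof}

\end{document}
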